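# Convergence and divergence of the Taylor series of the implied volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a diffusion model, the implied volatility has a Taylor series in maturity and log-strike, centered at expiry and at the money. We study when this series converges. To a time-homogeneous analytic local volatility model we associate a Schrödinger potential $q$. We prove that the coefficients of the at-the-money level and skew grow at the exact rate $n!/(2\ell^2)^n$, where $\ell$ is the radius of the largest complex disc in which $q$ is monodromy-free. We then find all such models with a convergent series: they are given by an explicit Fredholm determinant, which depends on an entire function of order at most two. For instance, a rational diffusion coefficient must be a polynomial of degree at most two, and a CEV exponent $\beta\neq1$ must make $1/(1-\beta)$ an odd integer. In the Heston model the series always diverges. In the SABR model it diverges for every backbone, every correlation in $]-1,1[$ and almost every vol-of-vol.

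## 1 Introduction

Short-maturity formulas for the implied volatility (IV) are obtained by truncating an expansion, in the hope that further terms would bring one closer to the true value. This paper examines that hope. Writing $T$ for the maturity and $k$ for the log-moneyness, we consider the full Taylor series
$$\Sigma(T,k)=\sum_{n,m\ge0}\sigma_{n,m}T^nk^m \tag{1.1}$$
of the IV at expiry and at the money (ATM). We ask whether it converges and, if it does not, how fast it diverges and what accuracy it can deliver.

The coefficients themselves are well understood. Berestycki, Busca and Florent (2002, 2004) identified the short-time limit. Corrections were obtained by Gatheral et al. (2012), Forde, Jacquier and Lee (2012) and Friz, Gassiat and Pigato (2021), among others. Lorig, Pagliarani and Pascucci (2017) gave an algorithm valid at any order. Pagliarani and Pascucci (2017) proved that it yields the exact Taylor formula in the region $|k|\le\lambda\sqrt T$, under local assumptions that cover the CEV, Heston and SABR models.

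All these results concern a fixed order, and little is known about the series as a whole. Costeanu and Pirjol (2011) tested its first terms in two local volatility models. The closest work to ours is Lewis and Pirjol (2022), who used a closed formula for the price to prove divergence in the uncorrelated log-normal SABR model. We are not aware of a convergence criterion for any class of models.

We solve the problem for time-homogeneous analytic local volatility models $dS=a(S)dW$. In the coordinate $y=\int_{S_0}^Kds/a(s)$, the pricing operator is conjugate to $\partial_y^2-q(y)$, where $q=\frac14a'^2-\frac12aa''$. Let $\ell$ be the radius of the largest complex disc around $y=0$ to which $q$ and all solutions of $\psi''=(q+z^2)\psi$, $z\in\mathbb C$, extend meromorphically. Theorem 5.1 states that
$$\limsup_{n\to\infty}\Big(\frac{|\sigma_{n,0}|+|\sigma_{n,1}|}{n!}\Big)^{1/n}=\frac1{2\ell^2}. \tag{1.2}$$
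It also shows that about $2\ell^2/T$ terms give the ATM IV with an error of about $e^{-2\ell^2/T}$ at most, provided the model is analytic on the corresponding real interval. The rate is therefore not governed by the nearest singularity of $q$: some poles do not contribute at all.

Theorem 5.2 states that (1.1) converges if and only if
$$q=-2(\log\Delta_r)'', \tag{1.3}$$
where $\Delta_r$ is the Gelfand–Levitan determinant of an entire function $r$ with $|r(\tau)|\le Me^{M|\tau|^2}$. For algebraic $a$ this reduces to the condition $\ell=\infty$. Convergence is thus exceptional, but it holds on an infinite-dimensional family. This family contains models other than Black–Scholes whose IV is analytic at expiry.

For stochastic volatility, Theorem 5.5 shows that the Heston series diverges for all parameter values. Theorem 5.6 shows that the SABR series diverges factorially for every backbone and correlation, and for almost every vol-of-vol. We do not know whether the exceptional set of vol-of-vols is empty.

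Related questions have been studied for heat kernels. Iliev (2005) characterized the potentials whose heat expansion terminates, Slobodenyuk (1998) found convergent expansions for special coupling constants, and Hargé (2013) gave conditions for Borel summability. Monodromy-free potentials go back to Duistermaat and Grünbaum (1986). The principle that convergent, or mildly divergent, formal scattering data force a potential to be meromorphic is due to Segal and Wilson (1985) and Domrin (2010). Here we need a two-sided version of it, with a sharp radius.

The proof has three steps. We first show that the IV is a holomorphic function of one quantity that solves a linear problem. A Borel transform turns this problem into a wave equation, whose data are encoded in a single *response function* $r$. Up to normalization, $r$ is a primitive of the $A$-amplitude of Simon (1999). Finally we prove that the radius of convergence of $r$ is exactly $2\ell$. One inequality comes from the integral equation of Gelfand and Levitan (1951) and the determinant formula of Dyson (1976). The other comes from a majorant argument that passes through the poles of $q$.

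Section 2 contains the setting and the examples. Section 3 derives the expansions of prices and implied volatilities, and Section 4 studies the response function. The main results are stated and proved in Section 5. The Appendix collects standard facts on Borel transforms.

## 2 Local volatility models and their potentials

Let $S$ be a continuous non-negative martingale with $S_0=1$. We set $C(T,K)=\mathbb E[(S_T-K)^+]$ and denote by $\sigma(T,k)$ the Black–Scholes IV at the strike $K=e^k$. We write $\mathcal N$ for the standard normal distribution function and $\Gamma(T,\tau)=(2\pi T)^{-1/2}e^{-\tau^2/2T}$. The letter $M$ denotes a positive constant that may change from line to line.

**Definition 2.1.** The *Taylor series of the IV* is the formal series (1.1) such that, for all $N\in\mathbb N$ and $\lambda>0$,
$$\sigma(T,k)=\sum_{2n+m\le N}\sigma_{n,m}T^nk^m+o(T^{N/2})\quad\text{as }T\to0^+,\text{ uniformly for }|k|\le\lambda\sqrt T. \tag{2.1}$$
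It *converges* if it converges absolutely near the origin. We call $\Sigma(T,0)$ and $\partial_k\Sigma(T,0)$ the *ATM series*.

Formula (2.1) determines the coefficients uniquely. For a formal series $f=\sum f_nT^n$ we set
$$\operatorname{rate}f=\limsup_{n\to\infty}(|f_n|/n!)^{1/n}.$$
The rate of a pair of series is the larger of the two rates. A series with positive rate is said to *diverge factorially*.

The following assumption is in force everywhere, except in Subsections 2.2, 5.2 and 5.3.

**Assumption 2.2.** There are an open interval $J\subseteq\,]0,\infty[$ containing $1$ and a positive real-analytic function $a$ on $J$ such that $d\langle S\rangle_t=a(S_t)^2dt$ on $\{S_t\in J\}$.

Let $K(y)$ solve $K'=a(K)$, $K(0)=1$, and let $]-d,d[$ be the largest symmetric interval on which it stays in $J$. We use $y$, $K=K(y)$ and $k=\log K$ interchangeably as strike variables. The *potential* of the model is
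$$q=\Big(\frac14a'^2-\frac12aa''\Big)(K)=\frac34\Big(\frac{K''}{K'}\Big)^2-\frac12\frac{K'''}{K'}. \tag{2.2}$$
The operator $\mathcal A=a(K)^2\partial_K^2=\partial_y^2-(K''/K')\partial_y$ satisfies
$$\mathcal A(\sqrt{K'}f)=\sqrt{K'}\,(f''-qf). \tag{2.3}$$
In particular, $1/\sqrt{K'}$ and $K/\sqrt{K'}$ solve the equation
$$\psi''=(q+z^2)\psi \tag{2.4}$$
with $z=0$. Thus $K$ is a ratio of two solutions. Conversely, the germ of $q$, the number $a(1)>0$ and the number $a'(1)$ can be prescribed freely, and they determine the germ of $a$.

**Definition 2.3.** The potential is *monodromy-free* in a disc centered at $0$ if $q$ and all solutions of (2.4), for all $z\in\mathbb C$, extend meromorphically to that disc. We denote by $\ell\in\,]0,\infty]$ the radius of the largest such disc.

By Fuchs' criterion, at a pole $y_j$ in this disc we have $q\sim\mu_j(\mu_j+1)(y-y_j)^{-2}$ with $\mu_j\in\mathbb N$. Every solution of (2.4) has a pole of order at most $\mu_j$ there.

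**Definition 2.4.** A meromorphic function $q$ on $\mathbb C$, with set of poles $\mathcal P$, is *tame* if for some $M_0$
$$|q(y)|\le M_0\big(1+|y|^2+\operatorname{dist}(y,\mathcal P)^{-2}\big),\qquad |p-p'|\ge\frac1{M_0(1+|p|)},$$
for all $y\in\mathbb C$ and all distinct $p,p'\in\mathcal P$.

### 2.1 The CEV model

Let $a(K)=\alpha K^\beta$ near $K=1$, with $\alpha>0$ and $\beta\ne1$, and put $\gamma=1/(1-\beta)$. Then
$$K(y)=\Big(1+\frac{\alpha y}\gamma\Big)^\gamma,\qquad q(y)=\frac{\gamma^2-1}{4(y+\gamma/\alpha)^2}.$$
The potential is tame, and the exponents of (2.4) at $y=-\gamma/\alpha$ are $(1\pm\gamma)/2$. If $\gamma$ is an odd integer, (2.4) is solved by Bessel functions of half-integer order, and $\ell=\infty$. Otherwise $\ell=|\gamma|/\alpha$.

### 2.2 Stochastic volatility models

Let $W,Z$ be Brownian motions with correlation $\rho\in\,]-1,1[$, and put $\bar\rho=\sqrt{1-\rho^2}$. The model of Heston (1993) is
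$$dS=S\sqrt Y\,dW,\qquad dY=\kappa(\bar v-Y)dt+\nu\sqrt Y\,dZ,\qquad Y_0=v_0, \tag{2.5}$$
with $v_0,\nu>0$ and $\kappa,\bar v\ge0$. The SABR model of Hagan et al. (2002) is
$$dS=\alpha\,\xi\,a(S)\,dW,\qquad d\xi=\nu\xi\,dZ,\qquad \xi_0=1, \tag{2.6}$$
with $\alpha,\nu>0$. We allow any backbone $a$ that is smooth and positive near $1$, and we require (2.6) only until $S$ leaves a neighborhood of $1$. For these models the Taylor formula (2.1) is due to Pagliarani and Pascucci (2017).

## 3 Analytical representation of prices and implied volatilities

### 3.1 Price expansion

Let $R(\tau,y)$ be the solution of the wave equation
$$w_{yy}-w_{\tau\tau}=q(y)\,w \tag{3.1}$$
with $R(\pm y,y)=1$. In the variables $\xi=(y+\tau)/2$, $\eta=(y-\tau)/2$, this means
$$R=1+\int_0^\xi\!\!\int_0^\eta q(\xi'+\eta')R\,d\eta'd\xi'.$$
Picard iteration shows that $R$ is holomorphic near the origin, real-analytic on $\{|y|<d,\ |y|+|\tau|<2d\}$, and even in $\tau$.

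For any holomorphic solution $w$ of (3.1), two integrations by parts give
$$(\partial_y^2-q-z^2)\int_{-y}^ye^{z\tau}w\,d\tau=2e^{zy}\frac{d}{dy}w(y,y)+2e^{-zy}\frac d{dy}w(-y,y). \tag{3.2}$$
Let $\phi_0,\phi_1$ be the solutions of (2.4) with Cauchy data $(1,0)$ and $(0,1)$ at $y=0$. By (3.2),
$$\phi_1(y,z)=\frac12\int_{-y}^ye^{z\tau}R(\tau,y)\,d\tau. \tag{3.3}$$

Now set
$$v(\tau,y)=\sqrt{K'(0)K'(y)}\int_0^\tau R(s,y)\,ds. \tag{3.4}$$
This function is odd in $\tau$ and satisfies $v_{\tau\tau}=\mathcal Av$, by (2.3). Since $\phi_1(y,0)=(K-1)/\sqrt{K'(0)K'}$, formula (3.3) gives $v(y,y)=K-1$.

Because $v/\tau$ is even in $\tau$, there is a function $V$, holomorphic near the origin, with
$$v(\tau,y)=\tau\,V\Big(\frac{\tau^2-y^2}2,y\Big),\qquad V(u,y)=\sum_{n\ge0}g_n(y)\frac{u^n}{n!}. \tag{3.5}$$
Note that $g_0=(K-1)/y$. We introduce the formal series $g=\sum g_n(y)T^n$, and we define a function $g^C$ by
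$$C(T,K)=(1-K)\,\mathcal N(-y/\sqrt T)+T\,\Gamma(T,y)\,g^C(T,y). \tag{3.6}$$

**Proposition 3.1.** *As $T\to0^+$, the function $g^C$ has the asymptotic expansion $g$, uniformly for small $|y|$. Moreover, if $0<b<d$ and $L'<2b^2$, then*
$$g^C(T,0)=\frac1T\int_0^{2b^2}e^{-u/T}V(u,0)\,du+O(e^{-L'/T}). \tag{3.7}$$

*Proof.* Apply Itô's formula to $\int(S_t-K)^+f(K)dK$ with $f\in C_0^\infty(J)$. This shows that $2\partial_TC=\mathcal AC$ on $]0,\infty[\times J$ in the sense of distributions, and hence classically.

Let $\vartheta_0\in C_0^\infty(]-2d,2d[)$ be even and equal to $1$ on $[-2b,2b]$. Put $\vartheta=\vartheta_0(\tau+y)\vartheta_0(\tau-y)$ and, for $|y|\le b$,
$$\tilde C(T,y)=\int_y^\infty\Gamma(T,\tau)\,(1-K+\vartheta v)\,d\tau. \tag{3.8}$$
The function $w=1-K+\vartheta v$ vanishes on $\tau=y$, and so does $w_\tau+w_y$. The boundary terms therefore cancel when we differentiate, and
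$$(2\partial_T-\mathcal A)\tilde C=\int_y^\infty\Gamma\,(\partial_\tau^2-\mathcal A)(\vartheta v)\,d\tau=O\big(e^{-(2b-|y|)^2/2T}\big).$$
Since $\vartheta v$ is odd in $\tau$, we also have
$$\tilde C-(1-K)^+=\int_{|y|}^\infty\Gamma\,(\vartheta v-|K-1|)\,d\tau.$$
This quantity tends to $0$ uniformly as $T\to0$, and it is $O(e^{-b^2/2T})$ at $y=\pm b$.

The true time value obeys the same bound at $y=\pm b$. Indeed, by the martingale property it is at most $K$ times the probability that $S$ hits $K$ before time $T$. Until it leaves $[-b,b]$, the process $y(S_t)$ is a Brownian motion with bounded drift, so this probability is $O(e^{-b^2/2T})$.

Fix $\gamma\in\,]\frac12,1[$ and let $B=\sum_\pm e^{-\gamma(2b\pm y)^2/2T}$. For $|y|\le b$ and small $T$ we have $(2\partial_T-\mathcal A)B\ge B$, because the leading term carries the factor $\gamma(1-\gamma)(2b\pm y)^2/T^2$. The maximum principle yields $|C-\tilde C|\le MB$.

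Finally, the substitution $u=(\tau^2-y^2)/2$ in (3.8) gives
$$g^C=\frac1T\int_0^\infty e^{-u/T}\,\vartheta V\,du+O\big(T^{-1/2}e^{y^2/2T}B\big).$$
For $|y|\le b/2$ the error is exponentially small, and Watson's lemma proves the first claim. Taking $y=0$ and $\gamma$ close to $1$ proves (3.7). ∎

### 3.2 Implied volatility expansion

**Proposition 3.2.** *There is a function $\Psi$, holomorphic near $(0,0,g_1(0))$, such that for small $T$ and $|y|$*
$$\sigma=\Psi\Big(T,y,\frac{g^C-g_0}T\Big),\qquad \Sigma=\Psi\Big(T,y,\frac{g-g_0}T\Big). \tag{3.9}$$
*The series $\Sigma$ converges if and only if $g$ does. The pair of ATM series and the pair $(g,\partial_yg)|_{y=0}$ have the same rate, and one converges if and only if the other does.*

*Proof.* We parametrize a volatility $\sigma$ by a number $\theta$ through
$$\sigma=\frac{k/y}{1-T\theta}. \tag{3.10}$$
The arguments of $\mathcal N$ in the Black–Scholes formula are then $-y/\sqrt T+\sqrt T\delta_\pm$, with $\delta_\pm=y\theta\pm\sigma/2$. Hence the Black–Scholes price has the form (3.6), with $g^C$ replaced by
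$$\mathcal G(T,y,\theta)=\int_0^{\delta_+}e^{yx-Tx^2/2}dx-K\int_0^{\delta_-}e^{yx-Tx^2/2}dx.$$
This function is holomorphic near $(0,0,\theta)$ for every $\theta$. At $T=0$ we have $y\delta_\pm=y^2\theta\pm k/2$, so $\mathcal G=(K-1)/y=g_0$. Thus $\mathcal G=g_0+T\mathcal H$ with $\mathcal H$ holomorphic.

At $y=0$ we have $\mathcal G=\sigma-T\sigma^3/24+O(T^2)$, and therefore
$$\mathcal H(0,0,\theta)=a(1)\theta-a(1)^3/24.$$
By the implicit function theorem, the equation $\mathcal H=h$ defines $\theta$ as a holomorphic function of $(T,y,h)$ near $(0,0,g_1(0))$. Inserting it in (3.10) defines $\Psi$. Then (3.9) follows from Proposition 3.1.

We can thus pass from $g$ to $\Sigma$, and back, by holomorphic substitutions and shifts of the index $n$. Differentiating once in $y$, we see that the same holds for the two pairs at $y=0$. These operations preserve convergence, and by Lemma A.1 they do not increase the rate. ∎

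## 4 Estimates for the response function

Let $\mathcal E$ be the class of entire functions $f$ with $|f(\tau)|\le Me^{M|\tau|^2}$ for some $M$. We write $(f_1*f_2)(\tau)=\int_0^\tau f_1(s)f_2(\tau-s)ds$.

The Cauchy data $R_0=R(\cdot,0)$ and $R_1=R_y(\cdot,0)$ are even, with $R_0(0)=1$ and $R_1(0)=0$. We define the *response function* $r=r_o+r_e$ by
$$R_0-r_o*R_0=1,\qquad r_e=R_1-r_o*R_1. \tag{4.1}$$
Differentiating the first equation gives $R_0'=r_o+r_o*R_0'$. Consequently
$$r_o=-\sum_{j\ge1}(-R_0')^{*j},\qquad R_0'=\sum_{j\ge1}r_o^{*j},\qquad R_1=r_e+R_0'*r_e. \tag{4.2}$$
Thus $r_o$ is odd, $r_e$ is even and $r(0)=0$. We denote by $\operatorname{rad}r$ the radius of convergence of $r$ at $0$.

**Lemma 4.1.** *The pair of ATM series has rate $2/(\operatorname{rad}r)^2$. The following are equivalent: $\Sigma$ converges; both ATM series converge; $r\in\mathcal E$.*

*Proof.* If $|f|\le Me^{c|\tau|^2}$ on a disc centered at $0$, then $|f^{*j}|\le M^j|\tau|^{j-1}e^{c|\tau|^2}/(j-1)!$ there. By (4.1) and (4.2), $r$ is therefore holomorphic in such a disc, or belongs to $\mathcal E$, if and only if both $R_0$ and $R_1$ are or do. By (3.4) and (3.5), with $u=\tau^2/2$,
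$$V(u,0)=\frac{a(1)}\tau\int_0^\tau R_0,\qquad V_y(u,0)=\frac{a(1)}\tau\int_0^\tau\Big(R_1+\frac{a'(1)}2R_0\Big).$$
Together with Proposition 3.2, this gives the rate. It also shows that both ATM series converge if and only if $r\in\mathcal E$.

Suppose now that $R_0,R_1\in\mathcal E$. We solve (3.1) with these Cauchy data, by d'Alembert's formula and Picard iteration in $y$. For complex $|y|\le\varepsilon$, the solution is entire in $\tau$ and is bounded by $M\sup_{|s|\le|\tau|+\varepsilon}(|R_0(s)|+|R_1(s)|)$. By Cauchy–Kovalevskaya uniqueness it equals $R$. Hence $|V(u,y)|\le Me^{M|u|}$, and Cauchy's estimates give $|g_n(y)|\le M^{n+1}$. So $g$ converges, and so does $\Sigma$. The remaining implication is trivial. ∎

For any holomorphic $f$, the functions $\int_0^{\tau\pm y}f(s)R(\tau-s,y)ds$ solve (3.1). Indeed, the boundary terms produced by differentiation vanish, because $R$ is constant on $\tau=\pm y$. We use two solutions of this kind:
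$$U=R-\int_0^{\tau-y}r_o(s)R(\tau-s,y)ds,\qquad Q=\frac12R-\frac12\int_0^{\tau+y}r(s)R(\tau-s,y)ds. \tag{4.3}$$

By (4.1), $U(y,y)=U(\tau,0)=1$ and $U_y(\tau,0)=r(\tau)$. Writing $U=\sum\chi_n(y)(y-\tau)^n/n!$, we obtain
$$\chi_0=1,\qquad 2\chi_{n+1}'=q\chi_n-\chi_n'',\qquad\chi_{n+1}(0)=0, \tag{4.4}$$
$$r(\tau)=\sum_{n\ge1}\chi_n'(0)\frac{(-\tau)^n}{n!}. \tag{4.5}$$
The differential recursion in (4.4) says that $e^{zy}\chi(y,z)$ is a formal solution of (2.4), where $\chi(y,z)=\sum\chi_n(y)z^{-n}$.

### 4.1 From the response function to the potential

For any germ $r$ with $r(0)=0$, let $\mathcal F_y$ be the integral operator on $[0,1]$ with kernel
$$\frac y2\Big(r\big(y(\xi+\eta)\big)-r\big(y|\xi-\eta|\big)\Big),$$
and let
$$\Delta_r(y)=\det(I+\mathcal F_y) \tag{4.6}$$
be its classical Fredholm determinant. It is holomorphic for $2|y|<\operatorname{rad}r$, and $\Delta_r(0)=1$.

**Proposition 4.2.** *Let $r$ be the response function of $q$.*

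1. *We have $q=-2(\log\Delta_r)''$. The map $q\mapsto r$ is a bijection from real-analytic germs onto real-analytic germs vanishing at $0$.*
2. *We have $2\ell\ge\operatorname{rad}r$.*
3. *If $r\in\mathcal E$, then $\log|\Delta_r(y)|\le M(1+|y|^4)$.*

*Proof.* *Step 1: the integral equation.* By (4.1) and parity, the solution $Q(\tau,y)+Q(-\tau,y)$ of (3.1) has Cauchy data
$$R_0-r_o*R_0=1\qquad\text{and}\qquad R_1-r_e-r_o*R_1=0$$
on $y=0$. It therefore equals $\omega(y):=\phi_0(y,0)$. For small real $y>0$ and $|\tau|\le y$, this identity is Krein's equation
$$R(\tau,y)-\frac12\int_{-y}^yr(|\tau-s|)R(s,y)\,ds=\omega(y).$$
We differentiate in $\tau$, integrate by parts, and use that $R(\pm y,y)=1$ and that $R_\tau$ is odd. With $F(\tau,s)=\frac12(r(\tau+s)-r(|\tau-s|))$, the result is
$$R_\tau(\tau,y)+\int_0^yF(\tau,s)R_\tau(s,y)\,ds=F(\tau,y),\qquad 0\le\tau\le y. \tag{4.7}$$

The logarithmic derivative of a Fredholm determinant on $[0,y]$, with respect to $y$, is the value at $(y,y)$ of the kernel of $(I+F)^{-1}F$. Hence $(\log\Delta_r)'=R_\tau(y,y)$. On the line $\tau=y$ we have $R_y=-R_\tau$ and, by (3.1), $\frac d{dy}(R_y-R_\tau)=q$. This proves the formula in (1), and with it injectivity.

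*Step 2: surjectivity.* By induction on (4.4), $\chi_n'(0)$ equals $(-1)^{n-1}2^{-n}q^{(n-1)}(0)$ plus a polynomial in lower derivatives of $q$. So $q\mapsto r$ induces a bijection from $N$-jets onto $(N+1)$-jets vanishing at $0$.

Given a germ $\tilde r$ with $\tilde r(0)=0$, put $\tilde q=-2(\log\Delta_{\tilde r})''$. The $N$-jet of $\tilde q$ depends only on the $(N+1)$-jet of $\tilde r$. Choose a polynomial potential whose response has the same $(N+1)$-jet as $\tilde r$. By Step 1, this polynomial has the same $N$-jet as $\tilde q$. Hence the response of $\tilde q$ agrees with $\tilde r$ to order $N+1$, for every $N$.

*Step 3: proof of (2).* Rescale (4.7) to $[0,1]$. Fredholm's formula shows that $y\mapsto(R_\tau(y\xi,y))_{\xi\in[0,1]}$ extends meromorphically to the disc $2|y|<\operatorname{rad}r$, with values in $C[0,1]$. The same then holds for $R(y\xi,y)$ and $Q(y\xi,y)$ with $\xi\in[-1,1]$, and for $\omega=2Q(0,\cdot)$.

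By (3.3), $\phi_1$ is meromorphic in this disc. Since $Q(-y,y)=\frac12$ and $Q(y,y)=\omega-\frac12$, formula (3.2) gives
$$\phi_0(y,z)=\omega(y)e^{zy}-z\int_{-y}^ye^{z\tau}Q(\tau,y)\,d\tau.$$
So $\phi_0$ is meromorphic too, and $q$ is meromorphic by (1).

*Step 4: proof of (3).* Write $\mathcal F_y=\mathcal B-\mathcal V$, where $\mathcal V$ and $\mathcal B$ have kernels
$$y\,r_o(y(\xi-\eta))\mathbf 1_{\eta<\xi}\qquad\text{and}\qquad\frac y2\big(r(y(\xi+\eta))-r(y(\eta-\xi))\big).$$
The Volterra factor has determinant $1$, so $\Delta_r=\det(I+(I-\mathcal V)^{-1}\mathcal B)$. Put $X=M(1+|y|^2)$. By (4.2), $\|(I-\mathcal V)^{-1}\|\le e^X$ on $L^2(0,1)$.

The kernel of $\mathcal B$ is holomorphic in $\eta$ and bounded by $e^X$ for $|\eta|\le2$. Truncating its Taylor series in $\eta$ shows that the $j$-th singular value of $\mathcal B$ is at most $2^{2-j}e^X$. By Weyl's inequality,
$$\log|\Delta_r|\le\sum_{j\ge1}\log(1+2^{2-j}e^{2X})\le M(1+|y|^4).\qquad∎$$

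### 4.2 From the potential to the response function

Fix $t_1<\ell$ such that $q$ has no pole on $|y|=t_1$. Set $P(y)=\prod_j(1-y/y_j)^{\mu_j}$, the product being over the poles with $|y_j|<t_1$.

**Lemma 4.3.** *Every $P\chi_n$ extends holomorphically to $|y|<t_1$.*

*Proof.* Let $\tilde\chi_n$ be defined by (4.4), but with the normalization imposed at $-t_1$ instead of $0$. Continue these functions from $-t_1$ to $t_1$ along each of the two half-circles.

For $z>0$, the sum $\Xi_N=\sum_{n\le N}\tilde\chi_nz^{-n}$ satisfies $\Xi_N''+2z\Xi_N'-q\Xi_N=O(z^{-N})$. Let $\Xi$ be the exact solution of $\Xi''+2z\Xi'=q\Xi$ with the same Cauchy data at $-t_1$. Along either half-circle, the difference $e=\Xi-\Xi_N$ satisfies
$$e(y)=\int_{-t_1}^y\frac{1-e^{-2z(y-s)}}{2z}\big(q(s)e(s)+O(z^{-N})\big)\,ds.$$
Here $\operatorname{Re}(y-s)\ge0$, so $e=O(z^{-N-1})$ as $z\to+\infty$.

On the other hand, $e^{zy}\Xi$ solves (2.4), so $P\Xi$ is holomorphic in the closed disc. Comparing powers of $z$, we find that the two continuations of $\tilde\chi_n$ agree at $t_1$, and that $\oint y^jP\tilde\chi_n\,dy=0$ for all $j\ge0$. Thus $P\tilde\chi_n$ is the boundary value of a holomorphic function, which continues its germ at $-t_1$.

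Dividing the formal series $\sum\tilde\chi_n(y)z^{-n}$ by its value at $y=0$ gives $\chi(y,z)$. So each $\chi_n$ is a linear combination of $\tilde\chi_0,\dots,\tilde\chi_n$. ∎

**Proposition 4.4.** *We have $\operatorname{rad}r\ge2\ell$.*

*Proof.* Let $f_n=P\chi_n$. For a function with Laurent series $\sum c_jy^j$ on the circle $|y|=t$, put $\|f\|_t=\sum|c_j|t^j$. This is an algebra norm. Since $f_n$ is holomorphic, $\|f_n\|_t$ is non-decreasing in $t$, and $\|f_n'\|_t=\frac d{dt}\|f_n\|_t$.

Let $E\subset\,]0,t_1[$ be a finite union of closed intervals that contains none of the numbers $|y_j|$. In what follows $t\in E$, and the constants may depend on $E$ but not on $n$ or $t$.

By (4.4), $q\chi_n=(q/P)f_n$ has a single-valued primitive. Let $I_n$ be the primitive whose Laurent series on $|y|=t$ has no constant term. Then $\|I_n\|_t\le M\|f_n\|_t$, and
$$2f_{n+1}=-f_n'+\frac{P'}Pf_n+PI_n+c_nP$$
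for some constant $c_n$. We compare constant terms, using $f_{n+1}(0)=0$, $P(0)=1$ and $|f_n'(0)|\le\|f_n\|_t/t$. This gives $|c_n|\le M\|f_n\|_t$. Hence
$$2\|f_{n+1}\|_t\le\frac d{dt}\|f_n\|_t+M\|f_n\|_t,\qquad t\in E.$$
The function $\mathcal S_N(t,s)=\sum_{n\le N}\|f_n\|_t\,s^n/n!$ therefore satisfies
$$2\partial_s\mathcal S_N\le\partial_t\mathcal S_N+M\mathcal S_N,\qquad t\in E,\ s\ge0.$$

Now let $t$ decrease from $\max E$ to $t_0=\min E$, with $s=2\,|E\cap[t,t_1]|$. While $t\in E$, the quantity $\mathcal S_N$ grows at most at the exponential rate $M$. In the gaps of $E$ it does not grow. Thus
$$\mathcal S_N(t_0,2|E|)\le e^{Mt_1}\|P\|_{t_1}\qquad\text{for all }N.$$
For $n\ge1$ we have $|\chi_n'(0)|=|f_n'(0)|\le\|f_n\|_{t_0}/t_0$. So (4.5) converges for $|\tau|\le2|E|$. It remains to let $|E|\to t_1$ and then $t_1\to\ell$. ∎

### 4.3 Tame potentials

**Proposition 4.5.** *If $\ell=\infty$ and $q$ is tame, then $r\in\mathcal E$.*

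*Proof.* *Step 1: a local recursion.* The formal solutions $e^{\pm zy}\chi(y,\pm z)$ have the constant Wronskian $\mathcal W=2z+\chi'(0,z)-\chi'(0,-z)$. The series
$$G=\frac{2z}{\mathcal W}\,\chi(y,z)\chi(y,-z)=\sum_{n\ge0}G_n(y)z^{-2n},\qquad G_0=1,$$
then satisfies $G'^2-2GG''+4(q+z^2)G^2=4z^2$. In terms of coefficients,
$$8G_{n+1}=\sum_{i+j=n}\big(2G_iG_j''-G_i'G_j'-4qG_iG_j\big)-4\sum_{i=1}^nG_iG_{n+1-i}. \tag{4.8}$$

Consider the formal Laplace transform $\mathcal L\tau^n=n!\,z^{-n-1}$, which turns convolutions into products. By (4.5), $\mathcal Lr_o=1-1/G$ and $\mathcal Lr_e=G'/(2zG)$, both evaluated at $y=0$. So (4.1) gives
$$R_0=\sum_nG_n(0)\frac{\tau^{2n}}{(2n)!},\qquad R_1=\frac12\sum_nG_n'(0)\frac{\tau^{2n}}{(2n)!}. \tag{4.9}$$
Tameness bounds the integers $\mu_j$. By Lemma 4.3, all the $G_n$ are thus meromorphic, with poles in $\mathcal P$ of order at most some fixed $m$.

*Step 2: Cauchy estimates away from the poles.* Fix $N\ge1$ and let $\varepsilon=c/\sqrt N$. We choose $c>0$ independently of $N$, and so small that each pole in $|y|\le 10(N+1)\varepsilon$ is at distance at least $10\varepsilon$ from $0$ and from every other pole. For $0\le j\le N$ let
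$$E_j=\{y:\ |y|\le10(N-j)\varepsilon,\ \operatorname{dist}(y,\mathcal P)\ge2\varepsilon\}.$$
Each $E_j$ contains $0$, and $|q|\le M\varepsilon^{-2}$ on $E_0$. Here and below $M$ does not depend on $N$.

Let $f$ be meromorphic, with poles in $\mathcal P$ of order at most $m$. We claim that
$$\sup_{E_{j+1}}\big(\varepsilon|f'|+\varepsilon^2|f''|\big)\le M\sup_{E_j}|f|. \tag{4.10}$$
Indeed, let $y'$ be within distance $\varepsilon$ of $E_{j+1}$. Either $y'\in E_j$, or $\varepsilon\le|y'-p|<2\varepsilon$ for some pole $p$. In the second case the circle $|y-p|=2\varepsilon$ lies in $E_j$. The maximum principle for $(y-p)^mf$ then gives $|f(y')|\le2^m\sup_{E_j}|f|$. Cauchy's estimates prove (4.10).

*Step 3: conclusion.* Put $\gamma_n=\varepsilon^{2n}\sup_{E_n}|G_n|$. By (4.8) and (4.10), for $n<N$,
$$\gamma_{n+1}\le M\sum_{i+j=n}\gamma_i\gamma_j+\frac12\sum_{i=1}^n\gamma_i\gamma_{n+1-i}.$$
So $\gamma_1,\dots,\gamma_N$ are bounded by the Taylor coefficients of the solution $\Upsilon(x)$ of
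$$\Upsilon=Mx(1+\Upsilon)^2+\tfrac12\Upsilon^2,\qquad\Upsilon(0)=0,$$
which is holomorphic near $0$. Hence $\gamma_n\le M^n$ for $n\le N$. Using (4.10) once more, we get $|G_{N-1}(0)|+|G_{N-1}'(0)|\le(MN)^N$. By (4.9), $R_0$ and $R_1$ belong to $\mathcal E$, and so does $r$. ∎

## 5 Convergence and divergence of the Taylor series

### 5.1 Local volatility models

**Theorem 5.1.** *Under Assumption 2.2, the pair of ATM series has rate exactly $1/(2\ell^2)$, with $1/\infty=0$. Moreover, for every $0<b<\min(\ell,d)$,*
$$\limsup_{T\to0^+}\,T\log\Big|\sigma(T,0)-\sum_{n\le2b^2/T}\sigma_{n,0}T^n\Big|\le-2b^2. \tag{5.1}$$

**Theorem 5.2.** *Under Assumption 2.2, the following are equivalent:*

- *(a) the Taylor series $\Sigma$ converges;*
- *(b) both ATM series converge;*
- *(c) $q=-2(\log\Delta_r)''$ for some $r\in\mathcal E$ with $r(0)=0$.*

*The function $r$ in (c) is unique, and every $r\in\mathcal E$ that is real on $\mathbb R$ and vanishes at $0$ occurs. In addition:*

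1. *If (a)–(c) hold, then $\ell=\infty$ and $\Delta_r$ is entire of order at most $4$.*
2. *If $\ell=\infty$ and $q$ is tame, then (a)–(c) hold.*
3. *If (a)–(c) hold, $J=\,]0,\infty[$ and $d=\infty$, then $\sigma(T,k)=\Sigma(T,k)$ for all small $T>0$ and $|k|$.*

Before the proofs, we show what these criteria say about concrete models.

**Corollary 5.3.**

1. *If $a$ is algebraic, then $\Sigma$ converges if and only if $\ell=\infty$.*
2. *If $a$ is the restriction of a meromorphic function on $\mathbb C$, then $\Sigma$ converges if and only if $a$ is a polynomial of degree at most two.*
3. *In the CEV model with $\beta\ne1$, $\Sigma$ converges if and only if $1/(1-\beta)$ is an odd integer. Otherwise the pair of ATM series has rate $\alpha^2(1-\beta)^2/2$.*
4. *If $q$ is meromorphic on $\mathbb C$ with finitely many poles, then $\Sigma$ converges if and only if $\ell=\infty$ and $q=O(|y|^2)$ at infinity.*

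*In cases 1–3, if $\Sigma$ diverges then one of the ATM series diverges factorially.*

*Proof.* If $\ell<\infty$, Theorem 5.1 gives factorial divergence. So assume $\ell=\infty$. Then $K$, being a ratio of two solutions of (2.4), is meromorphic on $\mathbb C$.

1. The function $K$ satisfies a non-trivial polynomial relation between $K$ and $K'$. By the Briot–Bouquet theorem (see Eremenko, Liao and Ng 2009), such a meromorphic function is rational, rational in $e^{cy}$ for some $c$, or elliptic. By (2.2), $q$ is of the same type and has at most double poles. It is bounded at infinity in the first case, and at the ends of the period strip in the second. So $q$ is tame, and Theorem 5.2 applies.

2. Suppose that $K(y_1)=K(y_2)$ is finite. Then $a$ is holomorphic at this value, and uniqueness for $K'=a(K)$ shows that $y_1-y_2$ is a period. Hence $K$ is injective modulo its periods. It cannot be elliptic, so it is a Möbius transform of $y$ or of $e^{cy}$. It follows that $a$ is a polynomial of degree at most two. Conversely, such an $a$ has a constant potential.

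3. This follows from Subsection 2.1 and the two theorems.

4. If $\Sigma$ converges, then $\Delta_r$ has order at most $4$ and finitely many zeros. By Hadamard's factorization theorem, $q=O(|y|^2)$. Conversely, under this condition $q$ is tame. ∎

**Remark 5.4.** For $0\le\beta<1$, the CEV series converges exactly when $\beta=0,\frac23,\frac45,\frac67,\dots$. The potential $q=y^3$ shows that $\ell=\infty$ alone does not imply convergence.

For an example of Theorem 5.2(3), take $c>1$ and
$$K(y)=e^{2cy}\,\frac{c-\tanh y}{c+\tanh y}.$$
The local volatility is $a(K)/K=2c(c^2-1)/(c^2-\tanh^2y)$, and $q=c^2-2/\cosh^2y$ is the one-soliton potential. It is tame and monodromy-free, so the IV of this model is analytic at expiry. More generally, the convergent potentials in Corollary 5.3(1) are stationary solutions of the KdV hierarchy; see Gesztesy and Weikard (1998).

When $q$ has infinitely many poles and is not tame, condition (c) still applies, but we have no equivalent condition in terms of the poles alone.

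*Proof of Theorem 5.1.* Propositions 4.2 and 4.4 give $\operatorname{rad}r=2\ell$. By Lemma 4.1, the rate is $1/(2\ell^2)$.

Let $L=2b^2$, so that $L<2\ell^2$. Integrating by parts twice in (3.7), we see that $(g^C-g_0)/T$ at $y=0$ is represented up to $L$ by $(g-g_0)/T$, in the sense of the Appendix. Now (5.1) follows from (3.9) and Lemma A.1. ∎

*Proof of Theorem 5.2.* The equivalences and the statements about $r$ follow from Lemma 4.1 and Proposition 4.2(1). Statement (1) follows from Proposition 4.2, and statement (2) is Proposition 4.5.

We prove (3). Since $d=\infty$, the function $v$ is defined on all of $\mathbb R^2$. Put
$$w=\tfrac12\big(1-K+v(|\tau|,y)\big)\ \text{ for }|\tau|\ge|y|,\qquad w=(1-K)^+\ \text{ for }|\tau|\le|y|.$$
This function is continuous and piecewise smooth, and its derivatives jump only across characteristics. So it is a weak solution of $w_{\tau\tau}=\mathcal Aw$, and its energy $\int_0^\infty(a^{-2}w_\tau^2+w_K^2)dK$ is constant. Letting $\tau\to0$ shows that the energy equals $1$. Since $w\to1$ as $K\to0$, the Cauchy–Schwarz inequality gives $|w-1|\le\sqrt K$.

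The integral $\tilde C=\int_{\mathbb R}\Gamma w\,d\tau$ therefore converges. It solves $2\partial_T\tilde C=\mathcal A\tilde C$ with initial value $(1-K)^+$, and $|C-\tilde C|\le2\sqrt K$. The maximum principle, with the barriers $\varepsilon(1+K)$, gives $C=\tilde C$.

Now $\tilde C$ is the integral (3.8) with $\vartheta=1$, so $g^C=T^{-1}\int_0^\infty e^{-u/T}V\,du$. As $|g_n(y)|\le M^{n+1}$, this integral equals the sum of the series $g$ for small $T$ and $|y|$. We conclude by (3.9). ∎

### 5.2 The Heston model

**Theorem 5.5.** *In the model (2.5), the Taylor series of the IV diverges for all $v_0,\nu>0$, $\kappa,\bar v\ge0$ and $|\rho|<1$.*

The mechanism is that distant saddle points produce singularities of the Borel transform, as in Berry and Howls (1991). A monodromy argument rules out cancellations.

*Proof.* *Step 1: the characteristic function.* Let $\varphi(t)$ solve
$$\ddot\varphi=(\rho\nu p-\kappa T)\dot\varphi-\frac{\nu^2}4(p^2-Tp)\varphi,\qquad\varphi(0)=1,\quad\dot\varphi(0)=0.$$
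For small $T$ and small imaginary $p$, Heston's formula reads
$$\mathbb E\big[S_T^{p/T}\big]=\varphi(1)^{-2\kappa\bar v/\nu^2}\exp\Big(-\frac{2v_0}{\nu^2T}\frac{\dot\varphi(1)}{\varphi(1)}\Big)=e^{\Lambda(p)/T}\sum_{j\ge0}A_j(p)T^j.$$
Here $\Lambda(p)=p\,m(p)$, where
$$m'=\Pi(m):=\frac{v_0}2+\rho\nu m+\frac{\nu^2}{2v_0}m^2,\qquad m(0)=0.$$
The polynomial $\Pi$ is positive on $\mathbb R$. So $m$ is an affine transform of a tangent, and it has infinitely many poles.

The functions $\varphi(1)$ and $\dot\varphi(1)$ are entire in $(T,p)$ and have no common zero. Therefore the $A_j$ continue along any compact path that avoids the poles of $m$. Near such a path, $A_0\ne0$ and $|A_j|\le M^{j+1}$.

*Step 2: the saddle point expansion.* For small real $k$, the function $\Phi(p)=\Lambda(p)-kp$ has a simple critical point $p_0$ near $0$. Let $p_\pm(u)$ be the two solutions of $\Phi(p)=\Phi(p_0)-u$ near $p_0$, with $\operatorname{Im}p_+>0$ for $u>0$. Define
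$$h_j=\frac1{2\pi i}\big(A_j(p_+)p_+'-A_j(p_-)p_-'\big),\qquad H=\sum_{j\ge0}\mathcal I^jh_j=\sum_{n\ge0}e_n(k)\frac{u^{n-1/2}}{\Gamma_E(n+\frac12)},$$
where $\mathcal I$ is integration from $u=0$ and $\Gamma_E$ is Euler's function. The $e_n$ are holomorphic on a fixed neighborhood of $k=0$. For a small fixed $\varepsilon$, the method of steepest descent gives, uniformly for small $k$,
$$f_\varepsilon(T,k):=\frac1{2\pi iT}\int_{-i\varepsilon}^{i\varepsilon}e^{-kp/T}\,\mathbb E\big[S_T^{p/T}\big]\,dp\ \sim\ T^{-1/2}e^{\Phi(p_0)/T}\sum_ne_n(k)T^n.$$

*Step 3: a consequence of convergence.* Suppose that $\Sigma$ converges, and let $C^\Sigma$ be the Black–Scholes price with volatility $\Sigma(T,k)$. Differentiating the Black–Scholes formula gives
$$f^\Sigma:=e^{-k}(\partial_k^2-\partial_k)C^\Sigma=T^{-1/2}e^{-k^2/(2T\Sigma(0,k)^2)}\,\tilde e(T,k),$$
where $\tilde e$ is holomorphic near the origin and $\tilde e(0,0)>0$.

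Let $\zeta\in C_0^\infty(\mathbb R)$. Up to errors $O(T^N)$ for every $N$, the expectation $\mathbb E[\zeta(T^{-1/2}\log S_T)]$ equals both
$$\int\zeta(k/\sqrt T)f^\Sigma dk\qquad\text{and}\qquad\int\zeta(k/\sqrt T)f_\varepsilon\,dk.$$
The first equality follows from (2.1) and two integrations by parts. The second follows from Parseval's identity, since $\hat\zeta$ decays rapidly and characteristic functions are bounded by $1$.

Hence $\sqrt Tf^\Sigma(T,\sqrt Tx)$ and $\sqrt Tf_\varepsilon(T,\sqrt Tx)$ have the same expansion in powers of $\sqrt T$. We take logarithms and note that distinct monomials $T^nk^j$, $n\ge-1$, remain distinct when $k=\sqrt Tx$. This gives $\sum e_n(k)T^n=\tilde e(T,k)$. Thus, for every small $k$, the function $\sqrt u\,H(u)$ is entire.

*Step 4: choice of $k$.* The function $\Phi$ has a degenerate critical point for only countably many $k$, namely the values of $\Lambda'$ at the zeros of $\Lambda''$.

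Next consider two distinct simple critical points $p,p'$. Locally they are holomorphic functions of $k$, and $\frac d{dk}(\Phi(p)-\Phi(p'))=p'-p\ne0$. So the pairs with equal critical values form a discrete, hence countable, set.

We may therefore fix a small real $k$ for which all critical points are simple and all critical values are distinct.

*Step 5: monodromy.* Since $\Phi=p(m-k)$, we have
$$\Phi'=\frac\Phi p+p\,\Pi\Big(k+\frac\Phi p\Big),\qquad\Pi(k)>0.$$
On any set $\{|\Phi|\le B\}$, it follows that $|\Phi'|\ge1$ for large $|p|$. Consequently, the critical values form a closed discrete set, and lifts of bounded smooth paths do not escape to infinity. Thus $u=\Phi(p_0)-\Phi(p)$ defines a covering of the complement of its critical values. This covering is connected and has infinitely many sheets.

Take a generic base point near $u=0$. The fundamental group is generated by loops that follow a straight segment to one critical value, turn around it and come back. By Step 4, each such loop acts on the fiber as a transposition. The loop around $u=0$ exchanges $p_+$ and $p_-$. The action is transitive, so some other loop, around a value $u_*\ne0$, moves exactly one of $p_+$ and $p_-$.

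Let $u\to u_*$ along the corresponding segment. One of the branches $p_\pm$ tends to a simple critical point, and its derivative blows up like $(u-u_*)^{-1/2}$. The other branch remains regular. Since $A_0\ne0$, the function $h_0$ is unbounded.

On the other hand, $\int|h_j||du|\le M^{j+1}$ along the path from $0$ to $u_*$. Hence $|\mathcal I^jh_j|\le M^{j+1}/(j-1)!$ for $j\ge1$, and the sum of these terms is bounded. So the continuation of $H$ is unbounded at $u_*$, which contradicts Step 3. ∎

### 5.3 The SABR model

**Theorem 5.6.** *In the model (2.6), fix $\alpha>0$, $|\rho|<1$ and the backbone $a$. For Lebesgue-almost every $\nu>0$, the series $\Sigma(T,0)$ diverges factorially.*

We compute one model explicitly, by a method close to that of Lewis and Pirjol (2022). We then transfer the divergence through the polynomial dependence on parameters, an idea used for normal forms by Pérez-Marco (2003).

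*Proof.* *Step 1: polynomial dependence.* Put $X=(S-1)/\alpha$ and $\eta_t=Z_t-\nu t/2$, so that $dX=e^{\nu\eta}a(1+\alpha X)dW$. We modify the functions $e^x$ and $a(1+x)$ away from $x=0$, so that they are smooth, bounded below by a positive constant, and bounded with all their derivatives. This changes the ATM put price by $O(e^{-c/T})$.

The modified system is uniformly elliptic and depends smoothly on $(\alpha,\nu)\in\mathbb R^2$. So $X_1$ is a non-degenerate Wiener functional that is smooth in these parameters. By Watanabe (1987), the function $\mathcal M(\alpha,\nu)=\mathbb E[X_1^-]=\mathbb E[X_1^+]$ is then smooth. Changing the sign of $(W,Z)$ shows that $\mathcal M(-\alpha,-\nu)=\mathcal M(\alpha,\nu)$. By Brownian scaling,
$$\mathbb E[X_T^-]=\sqrt T\,\mathcal M(\alpha\sqrt T,\nu\sqrt T)\sim\sqrt T\sum_nc_n(\alpha,\nu)T^n,$$
where $c_n$ is a homogeneous polynomial of degree $2n$. The ATM put price is $2\mathcal N(\sigma\sqrt T/2)-1$. By Lemma A.1, the series $\Sigma(T,0)$ and $\sum c_n(\alpha,\nu)T^n$ have the same rate.

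Suppose that this rate vanishes for a set of $\nu$ of positive measure. By Egorov's theorem, $(|c_n(\alpha,\nu)|/n!)^{1/n}\to0$ uniformly on a bounded set $E$ of positive measure. Pólya's inequality states that a monic polynomial of degree $N$ has supremum at least $(|E|/4)^N$ on $E$. The coefficient of $\nu^{2n}$ in $c_n$ is $c_n(0,1)$. Hence $\sum c_n(0,1)T^n$ has rate zero. We show that this is false.

*Step 2: the normal model.* Up to the factor $a(1)$, the numbers $c_n(0,1)$ are the coefficients for the model $dX=\xi\,dW$, $d\xi=\xi\,dZ$. The pair $\big((X-\rho(\xi-1))/\bar\rho,\ \xi\big)$ is a Brownian motion in the hyperbolic half-plane. By McKean (1970), its density with respect to the hyperbolic area, at distance $s$ from the starting point, is
$$p_T(s)=\frac{\sqrt2\,e^{-T/8}}{(2\pi T)^{3/2}}\int_s^\infty\frac{\tau e^{-\tau^2/2T}}{\sqrt{\cosh\tau-\cosh s}}\,d\tau.$$
On the line $X=0$, with $\xi=e^x$, we have $\bar\rho\sinh(s/2)=|\sinh(x/2)|$. Tanaka's formula gives
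$$\partial_T\mathbb E[X_T^+]=\frac1{2\bar\rho}\int_{\mathbb R}p_T(s)\cosh x\,dx.$$
We exchange the integrals and substitute $\sinh(x/2)=\bar\rho\sinh(\tau/2)\sin\theta$. For some constant $c>0$, this yields
$$\partial_T\mathbb E[X_T^+]=\frac{c\,e^{-T/8}}{T^{3/2}}\int_0^\infty\tau e^{-\tau^2/2T}\,\mathcal K\big(\bar\rho^2\sinh^2\tfrac\tau2\big)\,d\tau,\qquad\mathcal K(w)=\int_0^{\pi/2}\frac{1+2w\sin^2\theta}{\sqrt{1+w\sin^2\theta}}\,d\theta.$$

If $\sum c_n(0,1)T^n$ had rate zero, then by Watson's lemma and Lemma A.1 the function $\mathcal K(\bar\rho^2\sinh^2(\tau/2))$ would be entire in $\tau$. Let $\tau$ move from $0$ to $i\pi$ along the imaginary axis, and then along $i\pi+\mathbb R_+$. The argument $w=\bar\rho^2\sinh^2(\tau/2)$ decreases through negative values and reaches $-1$ at a finite $\tau$. Since $\mathcal K(w)\to-\infty$ as $w\downarrow-1$, we have a contradiction. ∎

## Appendix A. Borel transforms

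For a formal series $f=\sum f_nT^n$, the Borel transform $\hat f(u)=\sum_{n\ge1}f_nu^{n-1}/(n-1)!$ has radius of convergence $1/\operatorname{rate}f$. Let $0<L<1/\operatorname{rate}f$. We say that a function $F$ is *represented up to $L$* by $f$ if, for every $L'<L$,
$$F(T)=f_0+\int_0^Le^{-u/T}\hat f(u)\,du+O(e^{-L'/T})\qquad\text{as }T\to0^+.$$

**Lemma A.1.** *Let $f^1,\dots,f^j$ be formal series, let $\Theta$ be holomorphic near $(f^1_0,\dots,f^j_0)$, and put $f=\Theta(f^1,\dots,f^j)$.*

1. *We have $\operatorname{rate}f\le\max_i\operatorname{rate}f^i$.*
2. *If each $F^i$ is represented up to $L$ by $f^i$, then $\Theta(F^1,\dots,F^j)$ is represented up to $L$ by $f$.*
3. *If $F$ is represented up to $L$ by $f$, then $F(T)-\sum_{n\le L/T}f_nT^n=O(e^{-L'/T})$ for every $L'<L$.*

*Proof.* The Borel transform turns products of series without constant term into convolutions. A convolution of $n$ functions bounded by $M$ is bounded by $M^n|u|^{n-1}/(n-1)!$. So the Taylor series of $\Theta$, with products replaced by convolutions, converges on every closed disc on which the $\hat f^i$ are holomorphic. This proves (1).

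Apply the same series to the functions $\hat f^i\mathbf 1_{[0,L]}$. Its sum is bounded by $Me^{Mu}$ on $\mathbb R_+$ and equals $\hat f$ on $[0,L]$. Taking Laplace transforms proves (2).

For (3), write $\hat f=\sum c_nu^n$, where $|c_n|\le ML_1^{-n}$ for some $L_1>L$, and let $N=\lfloor L/T\rfloor$. The terms with $n\ge N$ contribute at most
$$M\int_0^Le^{-u/T}(u/L)^Ndu\le Me^{-N}.$$
For $n<N$ and $u\ge L$ we have $(u/L)^n\le e^{(u-L)(1/T-1/L)}$, so $\int_L^\infty e^{-u/T}u^ndu\le L^{n+1}e^{-L/T}$. Extending the remaining integrals to $\mathbb R_+$ therefore costs $O(e^{-L/T})$, and it produces $\sum_{1\le n\le N}f_nT^n$. ∎
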